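\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}

\title[Periodic maximizing measures by one perturbation]
{A short proof of the density of endomorphisms with a periodic maximizing measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact Riemannian manifold and $\phi:M\to\R$ a continuous function. Batista, Gonschorowski and Tal proved that every continuous surjection of $M$ can be uniformly approximated by one that has a $\phi$ maximizing measure supported on a periodic orbit. We give a short proof of their theorem. Among the orbit segments whose endpoints are at a distance $\Delta<\eps$, we pick one that maximizes $\eps-\Delta$ times the average of $\phi$, and we close it with a single explicit perturbation.
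\end{abstract}

\maketitle

\section{Introduction}

Given a continuous map $f$ of a compact metric space and a continuous potential $\phi$, \emph{ergodic optimization} studies the $f$ invariant Borel probability measures that give $\phi$ the largest integral. They are called $\phi$ maximizing measures, and \cite{Jen} is an introduction to their theory. A central question is how often such a measure is carried by a periodic orbit.

The answer depends on what is allowed to vary. For a fixed expanding map, Contreras \cite{Con} showed that the maximizing measure of a generic Lipschitz potential is periodic, and \cite{HLMXZ} treats more general uniformly hyperbolic systems. In \cite{HHJL} the map and the potential vary together, the map in a topology stronger than the $\mathcal C^0$ one.

This note concerns a fixed potential, which is only continuous, and $\mathcal C^0$ perturbations of the map. Tal and Addas-Zanata proved that maps with a periodic maximizing measure are dense among the homeomorphisms of a compact manifold of dimension at least two \cite{TAhom}, where they nevertheless form a meager set \cite{AT}, and also among the endomorphisms of the circle \cite{TAcircle}. Batista, Gonschorowski and Tal extended the last result to all dimensions. Write $\End(M)$ for the space of continuous surjections of $M$, with the distance $d(f,g)=\sup_{x\in M}d(f(x),g(x))$.

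\begin{thm}[\cite{BGT}]\label{main}
Let $M$ be a compact Riemannian manifold and let $\phi:M\to\R$ be continuous. For every $f\in\End(M)$ and every $\eps>0$ there is $g\in\End(M)$, with $d(f,g)<\eps$, that has a $\phi$ maximizing measure supported on a periodic orbit.
\end{thm}

Our purpose is to give a simpler proof. The only earlier proof we know, that of \cite{BGT}, first makes $f$ finite-to-one by means of a triangulation. It then looks for an orbit segment with the largest average among those that start and end in a fixed ball. The hard case arises when every such segment ends on the boundary of the ball. That case takes two more perturbations, the second of which creates a source whose rate of escape is adjusted, scale by scale, to the moduli of continuity of the data.

We fix no ball. Instead we maximize the product of the average of a segment and $\eps-\Delta$, where $\Delta$ is the distance between its endpoints. Since this weight vanishes at $\Delta=\eps$, the boundary case disappears. Maximality also gives an estimate of Lipschitz type, although $f$ and $\phi$ are only continuous: a competing segment can gain in average only in proportion to how much it widens the gap $\Delta$, and it loses in proportion to how much it narrows it. After the optimal segment is closed by a steep conical bump, each gain along an orbit is paid for at the next return, and the resulting sum telescopes.

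Several ingredients are borrowed. From \cite{BGT}, which builds on \cite{TAcircle}, we keep the plan of closing an optimal segment by a map of the form $T\circ f$ and of cutting the other orbits at their visits to the support of $T$. Lemma \ref{return} is a version of \cite[Lemma 4]{BGT}, and the steepness of our bump does the job of their source. Weighting a function by the distance to the boundary before maximizing it is the point-picking device familiar from Zalcman's lemma \cite{Zal}, and is close in spirit to Ekeland's variational principle \cite{Eke}. The function $u$ in Lemma \ref{key} plays the role of a sub-action, as in \cite{CLT}. What we add is the use of the weighted maximum in this problem, and the estimate it yields.

Section 2 fixes the notation and proves two elementary lemmas. In Section 3 we choose the segment, close it, and check that the resulting periodic orbit is maximizing.

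\section{Preliminaries}

Fix $M$ and $\phi$, and denote by $B_r(p)$ the open ball with center $p$ and radius $r$. For a continuous map $h:M\to M$, let $S_n^h(x)=\sum_{i=0}^{n-1}\phi(h^i(x))$, and let $\beta(h)$ be the supremum of $\int\phi\,d\mu$ over the $h$ invariant Borel probability measures. Besides the Poincar\'e recurrence theorem and the Birkhoff ergodic theorem, we use two standard facts (see \cite{Jen}). First, $\beta(h)$ is attained by an ergodic measure. Second,
\begin{equation}\label{uniform}
\limsup_{n\to\infty}\ \max_{x\in M}\frac1n S_n^h(x)\le\beta(h),
\end{equation}
because every weak-* limit of measures equidistributed on longer and longer orbit segments is invariant.

Now fix $f\in\End(M)$ and $\eps>0$, and write $S_n=S_n^f$. Adding a constant to $\phi$ does not change the maximizing measures of any map, so we assume that
$$\beta(f)=0.$$
We also assume that $M$ has no boundary and, decreasing $\eps$, that $\eps$ is less than the injectivity radius of $M$. This is used only in Lemma \ref{bump}, and the remark after that lemma covers manifolds with boundary.

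The orbit segments that we may close are described by the set
$$\mathcal P=\{(x,n): x\in M,\ n\ge1,\ \Delta_n(x)<\eps\},\qquad\text{where }\Delta_n(x)=d(x,f^n(x)).$$

\begin{lemma}\label{return}
There is $(x,n)\in\mathcal P$ with $S_n(x)\ge0$.
\end{lemma}

\begin{proof}
Suppose not. Take an ergodic measure $\mu$ with $\int\phi\,d\mu=0$ and a ball $B$ of diameter less than $\eps$ with $\mu(B)>0$. Almost every $x\in B$ has a first return time $\tau(x)$ to $B$, and then $S_{\tau(x)}(x)<0$. So, for some $\delta>0$, the set $E$ of returning points $x\in B$ with $S_{\tau(x)}(x)\le-\delta$ has positive measure. If $x$ and $f^n(x)$ lie in $B$, cutting the orbit at its visits to $B$ gives
$$S_n(x)\le-\delta\,\#\{0\le i<n: f^i(x)\in E\}.$$
Divide by $n$ and let $n\to\infty$ along the return times of a $\mu$ typical $x\in B$. Birkhoff's theorem gives $0\le-\delta\mu(E)$, a contradiction.
\end{proof}

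The next lemma provides the bump.

\begin{lemma}\label{bump}
Let $p,q\in M$ and $0<r<\ell=d(p,q)<\eps$. Put $U=B_r(p)$ and $L=\ell/r-1$. There is $T\in\End(M)$, equal to the identity outside $U$, such that $T(p)=q$ and
\begin{equation}\label{cone}
d(T(v),p)\le\ell-L\,d(v,p)\qquad\text{for all }v\in U.
\end{equation}
\end{lemma}

\begin{proof}
Normal coordinates at $p$ identify the closed ball $D$ of center $p$ and radius $\ell$ with a Euclidean ball, so that $p=0$ and $d(v,p)=|v|$. Set
$$T(v)=v+\Big(1-\frac{|v|}{r}\Big)q\quad\text{if }v\in U,\qquad T(v)=v\quad\text{if }v\notin U.$$
For $v\in U$ we have $|T(v)|\le|v|+(1-|v|/r)\ell=\ell-L|v|$. Hence $T(v)\in D$, so $T$ is well defined, and \eqref{cone} holds. Clearly $T$ is continuous and $T(p)=q$. Each chord of $D$ parallel to $q$ is mapped into itself with its endpoints fixed, and therefore onto itself. So $T$ is surjective.
\end{proof}

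\begin{remark}
Lemma \ref{bump}, and with it the whole proof, also holds when $M$ has a boundary. Take a coordinate ball or half-ball $V=\{\|v\|\le2\}\subset U$ centered at $p$. Take $0<s<r$ such that the closure of $B_s(p)$ lies in $\{\|v\|<1\}$, and a unit speed shortest path $\gamma:[0,\ell]\to M$ from $p$ to $q$. Let $T(v)=\gamma(\ell-\ell\,d(v,p)/s)$ on $B_s(p)$, let $T(v)=\max(\|v\|-1,0)\,v$ on $V\setminus B_s(p)$, and let $T$ be the identity outside $V$. This map is continuous, and it is surjective because it sends $\{1\le\|v\|\le2\}$ onto $V$. Inequality \eqref{cone} holds on $B_s(p)$ because $\ell/s>L$, and on the rest of $U$ because there $d(T(v),p)<r=\ell-Lr$.
\end{remark}

\section{Construction of the periodic maximizing orbit}

\subsection{The choice of the segment}

For $(x,n)\in\mathcal P$ define
$$W(x,n)=\big(\eps-\Delta_n(x)\big)\,\frac{S_n(x)}{n}.$$

\begin{lemma}\label{pick}
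The function $W$ attains its maximum on $\mathcal P$ at a pair $(q,m)$ such that $S_m(q)\ge0$ and $f^j(q)\ne f^m(q)$ for $0<j<m$.
\end{lemma}

\begin{proof}
The supremum $\sigma$ of $W$ is finite, and $\sigma\ge0$ by Lemma \ref{return}. If $\sigma=0$, the pair given by that lemma attains it. If $\sigma>0$, take pairs with $W(x_k,n_k)\to\sigma$. The $n_k$ are bounded by \eqref{uniform}, so we may assume that $n_k=n$ and $x_k\to x$. Then $\Delta_n(x)\le\eps$ and $(\eps-\Delta_n(x))S_n(x)/n=\sigma>0$. Hence $(x,n)$ lies in $\mathcal P$ and attains $\sigma$.

Let $(q,m)$ be a maximizer with $m$ least. Since $\sigma\ge0$, we have $S_m(q)\ge0$. Suppose that $f^j(q)=f^m(q)$ with $0<j<m$. This point is fixed by $f^{m-j}$, and $\beta(f)=0$, so $S_{m-j}(f^j(q))\le0$. Thus $S_j(q)\ge S_m(q)\ge0$, while $\Delta_j(q)=\Delta_m(q)$. It follows that $W(q,j)\ge W(q,m)$, contrary to the choice of $m$.
\end{proof}

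Fix such a pair and put
$$p=f^m(q),\qquad \ell=d(p,q)<\eps,\qquad c=\frac{S_m(q)}{m}\ge0.$$
The inequality $W(x,n)\le(\eps-\ell)c$ can be rewritten as
\begin{equation}\label{linear}
S_n(x)-nc\le\frac{nc}{\eps-\Delta_n(x)}\,\big(\Delta_n(x)-\ell\big)\qquad\text{for all }(x,n)\in\mathcal P.
\end{equation}
If $\ell=0$, then $q$ is a periodic point of $f$ with average $c\ge\beta(f)$, and $g=f$ satisfies Theorem \ref{main}. From now on $\ell>0$.

\subsection{The perturbation}

If $c>0$, use \eqref{uniform} to choose an integer $N\ge1$ such that
\begin{equation}\label{long}
S_n(x)\le(n-1)c\qquad\text{for all }x\in M\text{ and }n>N.
\end{equation}
If $c=0$, we will not need \eqref{long}, and we set $N=1$. Choose $r>0$ with $r<\ell$ and $\ell+r<\eps$, so small that $U=B_r(p)$ contains no point $f^j(q)$ with $0<j<m$, and that $L=\ell/r-1$ satisfies
\begin{equation}\label{steep}
\frac{N}{\eps-\ell-r}\le\frac{L}{\eps}.
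\end{equation}
This is possible by Lemma \ref{pick} and because $L\to\infty$ as $r\to0$.

Let $T$ be given by Lemma \ref{bump}, and define
$$g=T\circ f\in\End(M).$$
By \eqref{cone}, $d(f,g)\le\ell+r<\eps$. By the choice of $U$, we have $g^j(q)=f^j(q)$ for $0\le j<m$, and $g^m(q)=T(p)=q$. So $q$ is periodic for $g$, and the average of $\phi$ on its orbit is $c$.

\subsection{The averages of the other orbits}

For $v\in U$ let
$$u(v)=\frac{cL}{\eps}\,d(v,p).$$
Since $Lr=\ell-r<\eps$, we have $0\le u\le c$.

\begin{lemma}\label{key}
If $v,w\in U$, $n\ge1$ and $f^n(T(v))=w$, then
$$S_n(T(v))-nc\le u(w)-u(v).$$
\end{lemma}

\begin{proof}
Put $x=T(v)$. By \eqref{cone} and the triangle inequality,
$$\Delta_n(x)\le\ell-L\,d(v,p)+d(w,p)<\ell+r.$$
So $(x,n)\in\mathcal P$, and \eqref{linear} gives
$$S_n(x)-nc\le ca\,d(w,p)-caL\,d(v,p),\qquad\text{where }a=\frac{n}{\eps-\Delta_n(x)}.$$
If $c=0$, this is the claim. If $n\le N$, then $1/\eps\le a\le L/\eps$ by \eqref{steep}, so the right side is at most $u(w)-u(v)$. Finally, if $c>0$ and $n>N$, then \eqref{long} gives $S_n(x)-nc\le-c\le u(w)-u(v)$.
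\end{proof}

\begin{proposition}\label{bound}
Every $z\in M$ satisfies $\displaystyle\liminf_{n\to\infty}\frac1nS_n^g(z)\le c$.
\end{proposition}

\begin{proof}
Let $t_0<t_1<\cdots$ be the times $t\ge1$ at which $f(g^{t-1}(z))\in U$. At all other times $g^t(z)=f(g^{t-1}(z))$. If there are only finitely many $t_k$, the $g$ orbit of $z$ is eventually an orbit of $f$, and by \eqref{uniform} the lower limit is at most $0\le c$.

Otherwise put $w_k=f(g^{t_k-1}(z))\in U$ and $n_k=t_{k+1}-t_k$. Then $g^{t_k+i}(z)=f^i(T(w_k))$ for $0\le i<n_k$, and $f^{n_k}(T(w_k))=w_{k+1}$. By Lemma \ref{key},
$$S^g_{t_k}(z)-S^g_{t_0}(z)=\sum_{j=0}^{k-1}S_{n_j}(T(w_j))\le(t_k-t_0)c+u(w_k)-u(w_0).$$
As $u$ is bounded, dividing by $t_k$ and letting $k\to\infty$ gives the result.
\end{proof}

Birkhoff's theorem, applied to an ergodic maximizing measure of $g$, provides a point $z$ with $\frac1nS_n^g(z)\to\beta(g)$. Hence $\beta(g)\le c$ by Proposition \ref{bound}. The measure equidistributed on the $g$ orbit of $q$ gives $\phi$ the integral $c$, so it is maximizing. This proves Theorem \ref{main}. \qed

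\begin{thebibliography}{99}

\bibitem{AT}
S. Addas-Zanata and F. A. Tal,
\emph{Support of maximizing measures for typical $\mathcal C^0$ dynamics on compact manifolds},
Discrete Contin. Dyn. Syst. \textbf{26} (2010), 795--804.

\bibitem{BGT}
T. C. Batista, J. S. Gonschorowski and F. A. Tal,
\emph{Density of the set of endomorphisms with a maximizing measure supported on a periodic orbit},
Discrete Contin. Dyn. Syst. \textbf{35} (2015), 3315--3326. Our references are to the version arXiv:1406.7027.

\bibitem{Con}
G. Contreras,
\emph{Ground states are generically a periodic orbit},
Invent. Math. \textbf{205} (2016), 383--412.

\bibitem{CLT}
G. Contreras, A. O. Lopes and Ph. Thieullen,
\emph{Lyapunov minimizing measures for expanding maps of the circle},
Ergodic Theory Dynam. Systems \textbf{21} (2001), 1379--1409.

\bibitem{Eke}
I. Ekeland,
\emph{Nonconvex minimization problems},
Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 443--474.

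\bibitem{HHJL}
Z. Hao, Y. Huang, O. Jenkinson and Z. Li,
\emph{Joint typical periodic optimization: systems with stable hyperbolicity},
arXiv:2605.01550.

\bibitem{HLMXZ}
W. Huang, Z. Lian, X. Ma, L. Xu and Y. Zhang,
\emph{Ergodic optimization theory for a class of typical maps},
arXiv:1904.01915.

\bibitem{Jen}
O. Jenkinson,
\emph{Ergodic optimization},
Discrete Contin. Dyn. Syst. \textbf{15} (2006), 197--224.

\bibitem{TAcircle}
F. A. Tal and S. Addas-Zanata,
\emph{Maximizing measures for endomorphisms of the circle},
Nonlinearity \textbf{21} (2008), 2347--2359.

\bibitem{TAhom}
F. A. Tal and S. Addas-Zanata,
\emph{On maximizing measures of homeomorphisms on compact manifolds},
Fund. Math. \textbf{200} (2008), 145--159.

\bibitem{Zal}
L. Zalcman,
\emph{A heuristic principle in complex function theory},
Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
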